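\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathbb{E}_c}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Haf}{\mathrm{Haf}}
\begin{document}

\title{\bf Critical exponents and amplitudes of the Viana--Bray spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the critical exponents of all the even overlaps of the Viana--Bray model in zero field, and compute their amplitudes. At distance $\e$ below the critical point, an invariant monomial of degree $2m$ has average $C\e^m(1+O(\e))$, where $C$ is given by Wick's rule and by the moments of a branching process. We also obtain the pressure to fifth order, and show that the variance of the squared overlap has exponent five. The theorems concern the original Hamiltonian, with no perturbation, at every temperature slightly below the critical one.
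\end{abstract}

\section{Introduction}

Dilute spin glasses are mean field models with finite coordination, and their order parameter involves the overlaps among any number of replicas. For the Viana--Bray model \cite{vb}, Guerra and Toninelli \cite{gt} located the transition and controlled the region above it. Below it, they bounded the pressure from one side by comparison with the Sherrington--Kirkpatrick (SK) model. Barra, De Sanctis and Folli \cite{bdf}, extending \cite{abds}, argued that an overlap monomial of degree $2m$ has critical exponent $m$. Their argument assumes that higher monomials are negligible, and it ends with a homogeneous differential equation, which cannot fix the amplitudes.

Expansions within the replica method go back to \cite{vb}. In \cite{pr} one is carried to fourth order, at fixed connectivity, by eliminating the four-replica overlap. Rigorous near-critical results exist for the recursion on a tree \cite{ccst} and for fully connected models (see for instance \cite{pei}). The M\'ezard--Parisi formula, proved recently \cite{oai,mp}, gives the pressure of dilute models as an infinite-dimensional infimum, but it does not evaluate the singularity or the overlaps. We do not use it, and we know of no earlier proof of any of the exponents for this model.

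Here we prove the prediction of \cite{bdf} and go beyond it in three ways. We find the amplitude of every invariant monomial (Theorem \ref{exponents}). We expand the pressure up to the order at which replica symmetry breaking first contributes (Theorem \ref{pressure}). Finally, we determine the size of the fluctuations of the squared overlap, which power counting does not detect (Theorem \ref{variance}).

\section{Model, notations, previous results}

The Hamiltonian on $\{-1,1\}^N$ is
$$
H_N(\sigma)=-\sum_{\nu=1}^{P_{\alpha N}}J_\nu\sigma_{i_\nu}\sigma_{j_\nu}\ .
$$
Here $P_{\alpha N}$ is Poisson with mean $\alpha N$, the indices are uniform, and the $J_\nu$ are copies of a bounded, symmetric, almost surely non-zero variable $J$. All these variables are independent, and $\alpha>1/2$ is fixed. We write $Z_N$ for the partition function, $\Omega$ for the Gibbs measure and its products, $\av{\cdot}_N=\E\Omega(\cdot)$, and
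$$
A_N=\frac1N\E\ln Z_N\ ,\qquad I_N=\E\ln Z_{N+1}-\E\ln Z_N\ ,\qquad
q_S=\frac1N\sum_i\prod_{l\in S}\sigma_i^l\ .
$$
Let $\theta=\tanh\beta J$, $\tau_p=2\alpha\E|\theta|^p$ and $\tau=\tau_2$. The critical point $\beta_c$ is defined by $\tau=1$, and our small parameter is
$$
\e=\frac{\tau-1}{2\tau}\asymp\beta-\beta_c\ .
$$
Throughout, $\beta$ lies in a small interval $(\beta_c,\beta_1)$, on which $\tau_3$ stays bounded away from one. Constants depend only on $\alpha$, on the law of $J$ and on fixed integers such as numbers of replicas. For a sequence, $a_N\simeq a+O(\e^p)$ means $\limsup_N|a_N-a|\le C\e^p$. We set
\begin{equation}\label{const}
\rho=\frac{\tau_4}{1-\tau_4},\quad \kappa=1+3\rho,\quad b=\frac{17+27\rho}{3},\quad
c=\frac{239-238\rho-897\rho^2}{120}\ .
\end{equation}

The sequence $NA_N$ is superadditive, so $A_N$ has a limit $A$, convex in $\beta$ \cite{fl,lds}. For $\beta\le\beta_c$ it equals $A_0=\ln2+\alpha\E\ln\cosh\beta J$ \cite{gt}. With primes denoting $\beta$-derivatives, Poisson integration by parts gives \cite{gt}
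\begin{equation}\label{energy}
A_0'-A_N'=\sum_{n\ge1}\frac{\tau_{2n}'}{4n}\av{q_{1\cdots2n}^2}_N\ .
\end{equation}
The averages $\av{q^2_{1\cdots2n}}_N=\E\,\Omega(\sigma_{i}\sigma_{j})^{2n}$, with $i,j$ uniform, decrease with $n$.

As an auxiliary device we may add to $-\beta H_N$ the perturbation $N^{3/8}\sum_{p\ge1}2^{-p}t_pg_p(\sigma)$. The $g_p$ are independent centered Gaussian fields with covariance $q_{12}^p$, and $t_p\in[1,2]$. This changes neither $A$ nor (\ref{energy}). The same $t$ is used in both terms of $I_N$.

Take a subsequence of systems, perturbed or not, along which the array $(\sigma_i^l)$ converges in law. By the Aldous--Hoover theorem the limit has the following form \cite{spins}. There is a random probability measure $G$ on \emph{states}, that is, on elements $s\in L^2[0,1]$ with $|s|\le1$. The states $s^l$ are sampled from $G$, and independent uniform variables $v_i$ are attached to the sites. Given these, the spins are independent with means $s^l(v_i)$. We call $G$ a \emph{limit measure}, and write $\av{\cdot}$ for the average over $G$ and the states. The overlaps of distinct replicas converge jointly in law to
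$$
q_S=\int_0^1\prod_{l\in S}s^l(v)\,dv\ .
$$
We use this formula also for lists $S$ with repetitions, and put $Q_S=\tau_{|S|}q_S$.

We need two more known facts. The first is that there is a limit measure $G_*$ of perturbed systems, with $\lim I_N\le A$ along its subsequence, which obeys the Ghirlanda--Guerra identities
\begin{equation}\label{gg}
\av{F\phi(Q_{1,n+1})}=\frac1n\av F\av{\phi(Q_{12})}+\frac1n\sum_{l=2}^n\av{F\phi(Q_{1l})}
\end{equation}
for bounded $\phi$ and bounded functions $F$ of $(Q_{jl})_{j<l\le n}$. Indeed, the errors in (\ref{gg}) vanish on average over $t$, while the $t$-average of the bounded sequence $I_N$ has Ces\`aro limit $A$. Markov's inequality then selects $N$ and $t$ (see \cite[Ch.~3]{book}, and \cite{note} for dilute models). The identities imply $Q_{12}\ge0$ and ultrametricity, $Q_{12}\ge\min(Q_{13},Q_{23})$ \cite[Ch.~2]{book}. The second fact is the interpolation bound, which we state as (\ref{bound}) below.

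\section{The expansion}

Let $P$ be Poisson with mean $2\alpha$, let $\theta_k$ be copies of $\theta$, and let $v_k'$ be uniform on $[0,1]$. These independent \emph{cavity variables} have expectation $\Ec$. For a state $s$ put $u_k=\theta_ks(v_k')$, and let $e_j$ be the $j$-th elementary symmetric polynomial of $u_1,\dots,u_P$. Define
$$
Y_+=1+e_2+e_4+\cdots,\quad Y_-=e_1+e_3+\cdots,\quad
T=\frac{Y_-}{Y_+}=\tanh\sum_k\tanh^{-1}u_k\ .
$$
A superscript $l$ denotes evaluation at $s^l$. With $K=C^P$ for a suitable constant $C$, we have $K^{-1}\le Y_+\le K$ and $\sum_{j\ge m}|e_j|\le K(\sum_k|u_k|)^m$. All moments of $K$ are finite.

The cavity functional of \cite{ass,lds}, on which \cite{bdf} is also based, is
\begin{equation}\label{phi}
\Phi(G)=\av{\Ec\ln G(Y_+)}+\sum_{n\ge1}\frac{\tau_{2n}}{4n}\av{q^2_{1\cdots2n}}\ .
\end{equation}
Consider a Ruelle cascade with finitely many levels, leaves $\gamma$ and weights $\pi_\gamma$. Attach independent uniform variables to the vertices of its tree, root included, and let their collection play the role of $v$. Let $s^\gamma(v)\in(-1,1)$ be a fixed measurable function of the variables on the path from the root to $\gamma$. The bound of Franz--Leone and Panchenko--Talagrand \cite{fl,pt} reads
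\begin{equation}\label{bound}
A\le A_0+\Phi\Big(\sum_\gamma\pi_\gamma\delta_{s^\gamma}\Big)\ .
\end{equation}

Our starting point is a form of the cavity equations \cite{spins} and of stochastic stability \cite{bds}. It holds for every limit measure, and it allows repeated replicas. Let $\nu_n$ be the law of $(s^1(v),\dots,s^n(v))$ for uniform $v$, and let $D=\prod_{l\le n}Y_+^l/G(Y_+)^n$.

\begin{proposition}\label{cavity}
Let $G$ be a limit measure. For bounded measurable $\phi$, and for polynomials $F$ in the overlaps among distinct replicas from $1,\dots,n$,
\begin{gather}
\big\langle\,\Ec\big[D\big(\phi(T^1,\dots,T^n)-\nu_n(\phi)\big)\big]\ \big|\ \nu_n\big\rangle=0\ ,\label{cav}\\
\av{F\,\Ec D}=\av F\ .\label{stab}
\end{gather}
Moreover $I_N\to A_0+\Phi(G)$ along the subsequence defining $G$.
\end{proposition}
\textbf{Proof}. Consider the system on the sites $0,1,\dots,N$. The number of bonds avoiding $0$ is Poisson with mean $\alpha N-\alpha+o(1)$. A bounded change of the mean $\alpha N$ changes a Poisson law by $o(1)$ in total variation, so these bonds form a system with the same limit $G$. If the perturbation is present, its covariances at sizes $N+1$ and $N$ differ by $O(N^{-1/4})$. By Gaussian interpolation we may use the latter, at a cost $o(1)$ in $\E\ln Z_{N+1}$ and in bounded replica averages.

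Site $0$ has a Poisson number of neighbors, with mean $2\alpha+o(1)$, and with high probability they are distinct. Given their number and couplings, the normalizing factor they introduce is bounded above and below. Its logarithm and its inverse powers can thus be approximated by polynomials, which pass to the limit. Summing over $\sigma_0$, we find the limit array of the larger system. Its states are sampled with weight $D$, and its spins are conditionally independent, with means $T^l$ at site $0$ and $s^l(v_i)$ at sites $i\ge1$.

The bonds at site $0$ add $\ln2+2\alpha\E\ln\cosh\beta J+\av{\Ec\ln G(Y_+)}$ to the expected logarithm of the partition function. Restoring the mean $\alpha N$ instead adds $\alpha\E\ln\cosh\beta J+\alpha\E\ln(1+\theta\Omega(\sigma_i\sigma_j))+o(1)$, by the same total variation estimate. The difference gives the limit of $I_N$.

The fraction of isolated sites tends to $e^{-2\alpha}$ in probability. By symmetry, conditioning on site $0$ being isolated does not change the limit of $\av F_{N+1}$. Under this conditioning $D=1$, which proves (\ref{stab}).

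For (\ref{cav}), we show that the conditional means are a function of the spin array. Average the spin at site $i$ over all replicas that agree with replica $l$ at the sites $0,\dots,k$ other than $i$. By the law of large numbers, this is the conditional expectation of $\sigma_i^l$ given those spins, $G$, the site variables and the cavity variables. As $k\to\infty$ this information determines $s^l$, because $k^{-1}\sum_{i'=1}^k\sigma^l_{i'}\chi(v_{i'})\to\int s^l\chi$ for bounded $\chi$. By martingale convergence the average tends to the conditional mean of $\sigma_i^l$.

This construction commutes with finite permutations of the sites. The array of means is therefore exchangeable in $i\ge0$, like the spin array. The empirical law over the sites of the first $n$ means is $\nu_n$. By de Finetti's theorem, given $\nu_n$, the vector $(T^1,\dots,T^n)$ has law $\nu_n$ under the weight $D$. This is (\ref{cav}). $\Box$

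\medskip
Let $M_p$ be the essential supremum of $\int|s^1|^p$ under $\av\cdot$, and let $\delta=M_2$.

\begin{proposition}\label{moments}
For every limit measure and every integer $p\ge1$, $M_p\le C_p\delta^{p/2}$.
\end{proposition}
\textbf{Proof}. This is clear for $p\le2$. For $p\ge3$ we argue by induction, using (\ref{cav}) with $n=1$, $\phi(x)=|x|^p$, and the inequality $|T|\le\sum_k|u_k|$.

For any fixed $k$ we have $|Y_+-1|\le K\sum_{k'\ne k}|u_{k'}|$. Also $|D-1|\le K(|Y^1_+-1|+G(|Y_+-1|))$. As the $v_k'$ are independent and $M_1\le\sqrt\delta$, it follows that
$$
\Ec D\ge1-C\sqrt\delta\ ,\qquad \Ec\Big[D\sum_k|u_k^1|^p\Big]\le(\tau_p+C\sqrt\delta)M_p\ .
$$
The other terms of $(\sum_k|u_k^1|)^p$ are products, over distinct neighbors, of powers smaller than $p$. Since $D\le K^2$, by induction they contribute at most $C\delta^{p/2}$. Hence
$$
(1-C\sqrt\delta)M_p\le(\tau_p+C\sqrt\delta)M_p+C\delta^{p/2}\ .
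$$
As $\tau_p\le\tau_3<1$, the claim follows for small $\delta$. For $\delta$ bounded below it follows from $M_p\le1$. $\Box$

\medskip
Write $O_*(a)$ for a quantity whose $L^p(\Ec)$ norm is almost surely at most $C_pa$, for each finite $p$. Then $\sum_{j\ge m}|e_j|=O_*(\delta^{m/2})$, while $1/Y_+$ and $1/G(Y_+)$ are $O_*(1)$. By H\"older's inequality, we can Taylor expand $T$ and $D$ in the $u_k$, with remainders of the order of the first omitted term.

For a list $S$ of $2n$ replicas, let $\Haf_S$ be the sum, over the $(2n-1)!!$ pairings of $S$, of the product of the $q_{jl}$ over the pairs. Define $w_1=1$ and
\begin{equation}\label{w}
w_n=\sum_{\mathcal B}\prod_{B\in\mathcal B}\tau_{2|B|}w_{|B|}\qquad(n\ge2),
\end{equation}
where $\mathcal B$ runs over the partitions of $\{1,\dots,n\}$. The one-block partition contributes $\tau_{2n}w_n$ with $\tau_{2n}<1$, so (\ref{w}) determines $w_n>0$.

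\begin{proposition}\label{expansion}
For every limit measure, almost surely,
\begin{equation}\label{wick}
q_S=w_n\Haf_S+O(\delta^{n+1})\qquad(|S|=2n).
\end{equation}
Furthermore, for $j,l\le n$, possibly equal,
\begin{equation}\label{sd}
\Big\langle(2\e-Q_{jj}-Q_{ll})Q_{jl}+\sum_{m\le n}Q_{jm}Q_{ml}-nQ_{j,n+1}Q_{n+1,l}+\Pi\ \Big|\ \nu_n\Big\rangle=O(\delta^4).
\end{equation}
Here $\Pi$ is a homogeneous cubic polynomial in two-replica overlaps $Q$, whose coefficients are bounded, do not depend on $G$, and sum to $b$. In each monomial of $\Pi$, every replica occurs with the same parity as in $Q_{jl}$.
\end{proposition}
\textbf{Proof}. We have $D=1+O_*(\delta)$ and $T=e_1+O_*(\delta^{3/2})$. Thus (\ref{cav}) and the Poisson moment formula give
$$
q_S=\Ec\prod_{l\in S}e_1^l+O(\delta^{n+1})=\sum_{\mathcal B}\prod_{B\in\mathcal B}\tau_{|B|}q_B+O(\delta^{n+1}),
$$
where $\mathcal B$ runs over the partitions of $S$ into even blocks. Move the one-block term to the left and apply induction to the others. A partition with a pairing inside each block is the same as a pairing of $S$ with a partition of its $n$ pairs. This gives (\ref{wick}). In particular
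\begin{equation}\label{four}
Q_{1234}=\rho U+O(\delta^3),\qquad U=Q_{12}Q_{34}+Q_{13}Q_{24}+Q_{14}Q_{23}\ .
\end{equation}

Next expand $D(T^jT^l-q_{jl})$ up to order $\delta^3$, with remainder $O_*(\delta^4)$, starting from
$$
T=e_1+(e_3-e_1e_2)+\cdots,\qquad D=1+\sum_{m\le n}e_2^m-nG(e_2)+\cdots .
$$
We have $\Ec e_1^je_1^l=Q_{jl}$, $\Ec e_1^je_1^le_2^m=Q_{jm}Q_{ml}$ and $\Ec e_1^je_3^l=\Ec e_2^m=0$. Together with $Q_{jl}-q_{jl}=2\e Q_{jl}$, these give the explicit terms in (\ref{sd}). The terms of order $\delta^3$ are polynomials in overlaps, and (\ref{wick}) turns them into $\Pi$. The parity statement holds because $T$ is odd and $Y_+$ is even in the state.

To sum the coefficients, take all states equal, so that $D=1$. The monomials of degree six in $T^2$ with even exponents are $3u_1^4u_2^2$, $34u_1^2u_2^2u_3^2$ and their relabelings. They contribute $3Q_{1111}Q_{11}+\frac{17}3Q_{11}^3$, and (\ref{four}) replaces $Q_{1111}$ by $3\rho Q_{11}^2$. The total is $9\rho+\frac{17}3=b$. $\Box$

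\section{Orders of magnitude}

The expansions above are useful only if $\delta$ is small. We prove this in two steps, of which the first is a second moment estimate.

\begin{proposition}\label{small}
For every limit measure, $\delta\le C\e$.
\end{proposition}
\textbf{Proof}. Since $A$ is convex and equals the smooth function $A_0$ up to $\beta_c$, we have $A\ge A_0-C\e^2$. Let $\tilde Z=Z_N/\prod_\nu\cosh\beta J_\nu$. The variance of $\ln\tilde Z$ is $O(N)$ by the Efron--Stein and Gaussian Poincar\'e inequalities. So $\tilde Z\ge2^Ne^{-2C\e^2N}$ with probability tending to one.

For two configurations with overlap $q$,
$$
\E\prod_\nu(1+\theta_\nu\sigma^1_{i_\nu}\sigma^1_{j_\nu})(1+\theta_\nu\sigma^2_{i_\nu}\sigma^2_{j_\nu})=e^{N\tau q^2/2},
$$
and the perturbation contributes at most a factor $e^{o(N)}$. There are at most $4^Ne^{-N(q^2/2+q^4/12)}$ such pairs. For $q^2\ge12(\tau-1)$ we have $(\tau-1)q^2/2-q^4/12\le-q^4/24$. Markov's inequality then shows that $\Omega(|q_{12}|\ge C'\sqrt\e)\to0$ in probability, for a large enough constant $C'$. Two independent states fall with positive probability in any ball around a point of the support of $G$. Hence $\delta\le C'\sqrt\e$.

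Now (\ref{sd}) with $n=1$ reads
\begin{equation}\label{one}
\av{2\e Q_{11}-Q_{11}^2-Q_{12}^2+\Pi\mid\nu_1}=O(\delta^4).
\end{equation}
Thus $Q_{11}^2\le2\e Q_{11}+C\delta^3$ almost surely, and so $\delta\le2\e+C\delta^2$ if $\delta>0$. Since $\delta\le C'\sqrt\e$, the last term can be absorbed. $\Box$

\medskip
From now on $\delta$ may be replaced by $\e$ in all estimates. In particular, with $\av\cdot_N$-probability tending to one,
$$
|q_{12}|\le C\e\ ,\qquad |q_{1\cdots2n}-w_n\Haf_{1\cdots2n}|\le C_n\e^{n+1}.
$$
A monomial of degree $2m$ is therefore $O(\e^m)$. This justifies the neglect of higher monomials that is assumed in \cite{bdf}.

\section{The transition}

We now expand $\Phi$. The computation uses only (\ref{four}), with $\delta$ replaced by $\e$, and the bounds $M_p\le C_p\e^{p/2}$. It therefore applies also to trial measures with these two properties.

Put $L=G(Y_+)-1=O_*(\e)$, so that
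$$
\ln G(Y_+)=\sum_{r\le5}\frac{(-1)^{r-1}}{r}L^r+O_*(\e^6)\ .
$$
For signs $\xi_l$, the Poisson formula gives
$$
\Ec\prod_{l\le r}\prod_k(1+\xi_lu_k^l)=\exp\sum_SQ_S\prod_{l\in S}\xi_l\ ,
$$
where $S$ runs over the pairs and quadruples in $\{1,\dots,r\}$. Average over the signs and use inclusion--exclusion. Then $\av{\Ec L^r}$ is the sum of $\av{\prod_SQ_S^{n_S}/n_S!}$ over all multiplicities $(n_S)$ that cover each of the $r$ replicas a positive even number of times.

Give weight one to a pair and weight two to a quadruple, and let
\begin{gather*}
\mu_p=\av{Q_{12}^p},\qquad X=\av{Q_{12}^2Q_{13}^2},\qquad X'=\av{Q_{12}^2Q_{34}^2},\\
\Delta_3=\av{Q_{12}Q_{23}Q_{31}},\qquad\Delta_4=\av{Q_{12}Q_{23}Q_{34}Q_{41}}.
\end{gather*}
The terms $n\ge3$ of the series in (\ref{phi}) sum to $O(\e^6)$. Collecting the rest by weight, we get $\Phi=\Phi_2+\Phi_3+\Phi_4+\Phi_5+O(\e^6)$, where
\begin{gather*}
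\Phi_2=-\frac\e2\mu_2\ ,\qquad\Phi_3=\frac13\Delta_3\ ,\\
\Phi_4=-\frac{\mu_4}{48}+\frac X4-\frac{3X'}{16}-\frac{3\Delta_4}4+\Big\langle\frac{Q_{1234}^2}{8\rho}-\frac{Q_{1234}U}4\Big\rangle .
\end{gather*}
Completing the square, and using (\ref{four}) and $\av{U^2}=3X'+6\Delta_4$, we find
\begin{equation}\label{phi4}
\Phi_4=-\frac{\mu_4}{48}+\frac X4-\frac{3X'}{16}-\frac{3\Delta_4}4-\frac\rho8(3X'+6\Delta_4)+O(\e^6).
\end{equation}

By (\ref{four}) again, $\Phi_5$ is up to $O(\e^6)$ the average of a homogeneous quintic polynomial in the $Q_{jl}$, $j\ne l$, with each replica occurring evenly. We only need the sum $c_5$ of its coefficients. There are three kinds of terms.
\begin{itemize}
\item Five pairs. These give the coefficient of $x^5$ in $\E\ln\cosh(\sqrt xz)$, for $z$ standard Gaussian, because $e^{-x/2}\cosh(\sqrt xz)$ has the moments of $Y_+$ with all $Q_{jl}=x$ and no quadruples. This coefficient is $31/15$.
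\item One quadruple and three pairs. For $r=4$ the pairs form one of $4$ stars. For $r=5$ they form a single edge and a path through the fifth replica, in $5\cdot6$ ways. The total is $-4/4+30/5=5$.
\item Two quadruples and one pair. Here $r=5$, and the total is $10/5=2$.
\end{itemize}
Each quadruple brings a factor $3\rho$, so $c_5=\frac{31}{15}+15\rho+18\rho^2$. Comparison with (\ref{const}) shows that
\begin{equation}\label{cc}
2(c+c_5)=\frac{b^2}4+\frac{4\kappa^2}{45}\ .
\end{equation}

\begin{proposition}\label{scaling}
For every limit measure, $3\Phi=\Phi_2-\Phi_4-2\Phi_5+O(\e^6)$.
\end{proposition}
\textbf{Proof}. Replace each state $s$ by $\lambda s$ and differentiate (\ref{phi}) at $\lambda=1$. The series gives $\sum_n\tau_{2n}\av{q_{1\cdots2n}^2}$. In the first term, the derivative singles out one neighbor. By Poisson integration by parts this is an additional independent neighbor $(\theta,v)$. With $z=G(s(v)Y_-)/G(Y_+)$, the first term therefore gives
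$$
2\alpha\,\E\frac{\theta z}{1+\theta z}=-\sum_n\tau_{2n}\av{q_{1\cdots2n}\,\Ec[DT^1\cdots T^{2n}]}=-\sum_n\tau_{2n}\av{q^2_{1\cdots2n}},
$$
by (\ref{cav}) and (\ref{stab}). So the derivative vanishes.

On the other hand, $\Phi_j$ is multiplied by $\lambda^{2j}$, and the remainders have derivative $O(\e^6)$. For the logarithm that derivative is $-L^5\partial_\lambda L/(1+L)$, with $\partial_\lambda L=O_*(\e)$. The other remainders are tails of convergent power series. Thus $\sum_{j=2}^5j\Phi_j=O(\e^6)$, and we eliminate $\Phi_3$. $\Box$

\begin{theorem}\label{pressure}
As $\beta\downarrow\beta_c$,
$$
A=A_0+\Phi_*+O(\e^6),\qquad \Phi_*=-\frac{\e^3}6-\frac b8\e^4-c\,\e^5 .
$$
\end{theorem}
\textbf{Proof}. We first evaluate $\Phi$ when the $Q_{jl}$ obey (\ref{gg}) and the law $\zeta$ of $Q_{12}$ is carried by $[0,C\e]$. Integrals and norms refer to Lebesgue measure on this interval. Let $y(x)=\zeta((x,\infty))$ and $f(x)=\av{(Q_{12}-x)_+}$, so that $f'=-y$. Then
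$$
\mu_2=2\int f,\qquad\mu_4=12\int x^2f,\qquad X=\frac{\mu_2^2+\mu_4}2,\qquad X'=\frac{2\mu_2^2+\mu_4}3\ .
$$

For the cycles, write each overlap as the integral over $x$ of the indicator of $\{Q>x\}$. Order the thresholds as $x_1<x_2<\cdots$ and put $y_i=y(x_i)$. By ultrametricity the condition with threshold $x_1$ follows from the others, which form a path. We compute the probability of the path by (\ref{gg}), adding one replica at a time.

For the triangle it is $y_3(1+y_2)/2$, for each of the $6$ assignments of thresholds to edges. For the square it is $y_4(1+y_3)(2+y_2)/6$ in the $16$ assignments where $x_2$ lies on an end of the path. It is $y_4(2+3y_3+y_2y_3)/6$ in the other $8$. Integration by parts yields
\begin{align*}
\Delta_3&=3\int xf+\frac32\int f^2,\\
\Delta_4&=\frac23\int_{x_2<x_3<x_4}x_2y_4(12+14y_3+4y_2+6y_2y_3)\\
&=4\int x^2f+2\int xf^2+\frac43\Big(\int f\Big)^2+\frac23\int f^3 .
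\end{align*}

Now write $f=(\e-x)_++h$. Note that $|h|\le C\e$, and that $h\ge0$ for $x>\e$. We have exactly
\begin{equation}\label{h23}
\Phi_2+\Phi_3=-\frac{\e^3}6+\int\Big[(x-\e)_+h+\frac{h^2}2\Big].
\end{equation}
Formula (\ref{phi4}) becomes
$$
\Phi_4=\frac{\mu_4}{24}-\frac34(1+\rho)\Delta_4-\frac\rho8(2\mu_2^2+\mu_4)+O(\e^6)\ .
$$
At $h=0$ and for $x\le\e$, the functional derivatives of $\mu_4$, $\mu_2^2$ and $\Delta_4$ are $12x^2$, $4\e^2$ and $2x^2+\frac{10}3\e^2$. For $x>\e$ they are $O(\e^2)$. Define
$$
h_*(x)=\frac b2\e^2+\kappa\Big(x^2-\frac{\e^2}3\Big)\quad(x\le\e),\qquad h_*(x)=0\quad(x>\e).
$$
By (\ref{cc}), $\|h_*\|_2^2=2(c+c_5)\e^5$. The terms nonlinear in $h$ are $O(\e\|h\|_2^2)$, so
\begin{equation}\label{h4}
\Phi_4=-\frac b8\e^4-\int gh+O(\e\|h\|_2^2+\e^6),
\end{equation}
where $g=h_*$ on $[0,\e]$ and $g=O(\e^2)$ elsewhere.

To treat $\Phi_5$, observe that on $[0,\e]$ the function $h(x)=\av{\max(Q_{12},x)}-\e$ is convex and nondecreasing. So $2h(x)-h(2x)\le h(0)\le h(x)$ for $x\le\e/2$, and integration gives $|h(0)|\le5\|h\|_1/\e$. Moreover
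$$
\av{Q_{12}-\e}=h(0),\qquad \av{(Q_{12}-\e)^2}=2\int h-2\e h(0)\ .
$$
Expand the quintic to first order around the point where all $Q_{jl}$ equal $\e$. Its average differs from $c_5\e^5$ by $O(\e^3\|h\|_1)=O(\e^{7/2}\|h\|_2)$. Hence
\begin{equation}\label{h5}
\Phi_5=c_5\e^5+O(\e\|h\|_2^2+\e^6).
\end{equation}
Adding (\ref{h23})--(\ref{h5}) and completing the square on $[0,\e]$, we arrive at
\begin{equation}\label{landau}
\Phi=\Phi_*+\frac12\|h-h_*\|_2^2+\int_{x>\e}(x-\e-g)h+O(\e\|h-h_*\|_2^2+\e^6).
\end{equation}

\emph{Lower bound.} The last integrand can be negative only on an interval of length $O(\e^2)$. There it is at least $-C\e^2h\ge-h^2/4-C'\e^4$. For small $\e$ we thus have $\Phi\ge\Phi_*+\frac18\|h-h_*\|_2^2-C\e^6$. This applies to $G_*$ by Proposition \ref{small}. By Proposition \ref{cavity},
\begin{equation}\label{lower}
A-A_0\ge\Phi(G_*)\ge\Phi_*+\tfrac18\|h-h_*\|_2^2-C\e^6 .
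\end{equation}

\emph{Upper bound.} Let $\zeta$ have density $2\kappa$ on $[0,x_*)$, with the remaining mass at $x_*=\e+h_*(\e)$. Then $f(x)+x=x_*-\kappa(x_*^2-x^2)$ for $x\le x_*$. So $h=h_*+O(\e^3)$ on $[0,\e]$, $h=O(\e^2)$ on $[\e,x_*]$, and $h=0$ beyond. The right side of (\ref{landau}) is $\Phi_*+O(\e^6)$, and this remains true for a close enough finitely supported approximation of $\zeta$.

Take a cascade with this overlap law; its overlaps obey (\ref{gg}) \cite[Ch.~2]{book}. Let $z^\gamma$ be the centered Gaussian field on its leaves whose covariance is the overlap. Attach to the root an independent variable $W_0$, equal to $1+\rho$ with probability $1/(1+\rho)$ and to $0$ otherwise. Let $s^\gamma$ be $\sqrt{W_0/\tau}\,z^\gamma$ truncated to $[-\frac12,\frac12]$.

The truncation changes each $L^p$ norm and each overlap by $O(\e^6)$, uniformly in the number of levels. The $Q_{jl}$ thus agree with the cascade overlaps up to $O(\e^6)$, and $M_p\le C_p\e^{p/2}$. Since $\tau_4\E W_0^2=\rho$, the Gaussian moment formula gives (\ref{four}). Hence (\ref{landau}) applies, and (\ref{bound}) gives $A\le A_0+\Phi_*+C\e^6$. $\Box$

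\medskip
Comparing the upper bound with (\ref{lower}), we also obtain
\begin{equation}\label{star}
\Phi(G_*)=\Phi_*+O(\e^6),\qquad\|h-h_*\|_2=O(\e^3)\quad\text{for }G_*.
\end{equation}

\section{Critical exponents}

We now remove the perturbation. The amplitudes will be expressed through the values of $w_n$ at $\beta_c$. There, (\ref{w}) is the moment recursion of the mean-one solution of
$$
W\stackrel d=\sum_{k\le P}\theta_k^2W_k\ ,
$$
where the $W_k$ are independent copies of $W$. Hence $w_n=\E W^n+O(\e)$. For $J=\pm1$, $W$ is the Kesten--Stigum limit of the normalized generation sizes of a Galton--Watson tree with Poisson$(2\alpha)$ offspring.

\begin{theorem}\label{exponents}
Consider the unperturbed model at any $\beta\in(\beta_c,\beta_1)$. Let $S_1,\dots,S_r$ be sets of replicas, with $|S_j|=2n_j$, such that each replica belongs to an even number of them. Put $m=\sum_jn_j$. Then
\begin{equation}\label{main}
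\av{q_{S_1}\cdots q_{S_r}}_N\simeq\e^m\prod_{j=1}^r\big[(2n_j-1)!!\,\E W^{n_j}\big]+O(\e^{m+1}).
\end{equation}
Moreover $\av{\,||q_{12}|-\e|\,}_N\simeq O(\e^2)$, and
\begin{equation}\label{q2}
\tau^2\av{q_{12}^2}_N\simeq\e^2+b\,\e^3+10c\,\e^4+O(\e^{9/2}).
\end{equation}
\end{theorem}
\textbf{Proof}. It suffices to prove the corresponding statements for every limit measure.

\emph{The measure $G_*$.} By (\ref{h4}), (\ref{h5}) and (\ref{star}),
$$
\Phi_4=-\frac b8\e^4-2(c+c_5)\e^5+O(\e^{11/2}),\qquad\Phi_5=c_5\e^5+O(\e^6).
$$
Proposition \ref{scaling} then determines $\Phi_2=-\e\mu_2/2$, and gives
\begin{equation}\label{mu2}
\mu_2=\e^2+b\,\e^3+10c\,\e^4+O(\e^{9/2}).
\end{equation}

\emph{Transfer to other limit measures.} Let $\Theta(G)$ be the limit of the right side of (\ref{energy}), so that
$$
\Theta(G)=\frac{\tau'}{4\tau^2}\mu_2+\frac{\tau_4'}8\av{q_{1234}^2}+O(\e^6).
$$
By convexity, $A_0'-\Theta(G)$ lies between the one-sided derivatives of $A$. These are limits of $A'$ at nearby points of differentiability, where $\Theta$ does not depend on $G$. Therefore an estimate $\Theta(G_*)=M(\beta)+O(\e^p)$, with $M$ continuous, extends to every limit measure at every $\beta$. Since $\av{q^2_{1234}}=O(\e^4)$ and $\tau'$ is bounded below, every limit measure satisfies
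\begin{equation}\label{mu2b}
\mu_2=\e^2+b\,\e^3+O(\e^4).
\end{equation}

\emph{Concentration.} Let $\eta^2=\av{(Q_{11}-\e)^2}$. From (\ref{mu2b}) and $|Q_{12}|\le(Q_{11}+Q_{22})/2$ we get
$$
\e^2\le\mu_2\le\e\av{|Q_{12}|}+C\e\eta\ .
$$
Let $\xi_l$ be the sign of $q_{1l}$, taken to be $1$ if $q_{1l}=0$. Then
$$
\tau\av{\|\xi_ls^l-s^1\|_2^2}=\av{Q_{11}+Q_{ll}-2|Q_{1l}|}\le C\eta\ .
$$
By the triangle inequality and polarization,
\begin{equation}\label{conc}
\av{|\xi_j\xi_lQ_{jl}-\e|}\le C\eta\qquad\text{for all }j,l.
\end{equation}
The signs cancel in a monomial in which each replica occurs evenly. Such a monomial of degree $p$ in the $Q_{jl}$ therefore has average $\e^p+O(\e^{p-1}\eta)$. Averaging (\ref{one}) now gives
$$
\eta^2=\e^2-\mu_2+\av\Pi+O(\e^4)=O(\e^2\eta+\e^4).
$$
Hence $\eta=O(\e^2)$, and (\ref{conc}) proves the estimate on $|q_{12}|$.

Finally, (\ref{wick}) replaces each $q_{S_j}$ by $w_{n_j}\Haf_{S_j}$. Every monomial in the resulting product contains each replica evenly, and (\ref{main}) follows. In particular $\av{q_{1234}^2}=9w_2^2\e^4+O(\e^5)$ for all limit measures. A second application of the transfer argument extends (\ref{mu2}) to all of them, which is (\ref{q2}). $\Box$

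\medskip
For example, take $J=\pm1$ and $d=2\alpha$. At $\beta_c$ we have $\E W^2=d/(d-1)$ and $\kappa=(d+2)/(d-1)$. To leading order,
$$
\av{q_{12}^2}\sim\frac{(\tau-1)^2}4,\qquad
\av{q_{12}q_{23}q_{31}}\sim\frac{(\tau-1)^3}8,\qquad
\av{q_{1234}^2}\sim\frac{9d^2(\tau-1)^4}{16(d-1)^2}\ .
$$

By (\ref{main}), the leading terms cancel in the variance
$$
V_N=\av{q_{12}^4}_N-\av{q_{12}^2}_N^2\ .
$$
We can compute what remains, without assuming (\ref{gg}) or ultrametricity.

\begin{theorem}\label{variance}
For the unperturbed model at any $\beta\in(\beta_c,\beta_1)$,
$$
\frac{16}{15}\kappa\e^5-C\e^{11/2}\le\liminf_NV_N\le\limsup_NV_N\le C\e^5 .
$$
Along a set of integers $N$ of density one, $V_N\simeq\frac{16}{15}\kappa\e^5+O(\e^{11/2})$.
\end{theorem}
\textbf{Proof}. Fix a limit measure and let $V=\mu_4-\mu_2^2$. By (\ref{conc}),
$$
V\le\av{(Q_{12}^2-\e^2)^2}\le C\e^3\eta=O(\e^5)\ .
$$

Multiply (\ref{sd}) by a monomial $F$ and average, for the four choices below. In each case every replica occurs evenly in $F\Pi$, so $\av{F\Pi}$ equals $b\e^4$ or $b\e^5$ up to a relative error $O(\e)$. We also use $\eta^2=O(\e^4)$ and $\e^2\mu_2+b\e^5=\mu_2^2+O(\e^6)$.
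$$
\begin{array}{llll}
n=2,&(j,l)=(1,1),&F=Q_{12}^2:&2X=\mu_2^2+\mu_4+O(\e^6),\\[2pt]
n=3,&(j,l)=(3,3),&F=Q_{12}^2:&3X'=\mu_2^2+2X+O(\e^6),\\[2pt]
n=2,&(j,l)=(1,2),&F=Q_{12}:&2\Delta_3=2\e\mu_2+b\e^4+O(\e^5),\\[2pt]
n=3,&(j,l)=(1,2),&F=Q_{13}Q_{32}:&3\Delta_4=2\e\Delta_3+X+b\e^5+O(\e^6).
\end{array}
$$
Up to $O(\e^6)$, these relations say that
$$
X=\mu_2^2+\frac V2,\qquad X'=\mu_2^2+\frac V3,\qquad\Delta_4=\mu_2^2+\frac V6\ .
$$
Then (\ref{phi4}) gives $\Phi_4=-\frac b8\mu_2^2-\frac\kappa{12}V+O(\e^6)$, while (\ref{conc}) gives $\Phi_5=c_5\e^5+O(\e^6)$. Insert these and (\ref{mu2}) into Proposition \ref{scaling}. Using (\ref{cc}) and Theorem \ref{pressure}, we obtain
\begin{equation}\label{key}
3\big(A_0+\Phi(G)-A\big)=\frac\kappa{12}\Big(V-\frac{16}{15}\kappa\e^5\Big)+O(\e^{11/2}).
\end{equation}

It remains to compare $I_N$ with $A$. By (\ref{stab}), the overlaps at sizes $N$ and $N+1$ have the same limit law along any convergent subsequence. This law determines $\Phi$: given $P$ and the $\theta_k$, the variable $G(Y_+)$ is bounded away from $0$ and $\infty$, and its moments are averages of polynomials in the overlaps. By Proposition \ref{cavity}, $I_{N+1}-I_N\to0$.

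Superadditivity gives $I_N+\dots+I_{N+M-1}\ge MA_M$. Hence $\liminf I_N\ge A_M$ for every $M$, and so $\liminf I_N\ge A$. As the Ces\`aro limit of $I_N$ is $A$, it follows that $I_N\to A$ along a set of density one. The left side of (\ref{key}) is thus nonnegative for every unperturbed limit measure, and zero for the limits along that set. Since $V=\tau^4\lim V_N$, the theorem follows. $\Box$

\medskip
\textbf{Remark}. On $[0,\e]$ the function $h$ is convex, with right derivative $\zeta([0,x])$. So (\ref{star}) implies that under $G_*$, for fixed $0<u<1$,
$$
\zeta([0,u\e])\sim2\kappa u\e\qquad(\e\to0).
$$
This is a linear Parisi function, whose slope depends on the dilution through $\kappa$. It is responsible for the part $2\kappa^2/45$ of $c$, which is lost if $\zeta$ is restricted to point masses in (\ref{landau}). Setting formally $\rho=0$ and $\tau=\beta^2$ in $\Phi_*$ reproduces, through fifth order, the known series for the SK model \cite{cr}.

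\section{Summary and conclusions}

The cavity equations with repeated replicas bound all moments of the local magnetizations. This reduces every even overlap to two-replica overlaps, through Wick's rule and the branching variable $W$. The equations alone do not fix the amplitudes. These come from the pressure, which we computed to fifth order and linked to the unperturbed model by convexity.

The outcome is a proof that degree $2m$ corresponds to exponent $m$, with explicit amplitudes. The transition is of third order, in the sense that $A_0-A\sim(\tau-1)^3/48$. The squared overlap does not self-average, and its variance has exponent five.

Two points are left open. The amplitude of the variance is identified along a set of sizes of density one, while for all sizes we have the sharp lower bound and an upper bound of the same order. The linear shape of the overlap distribution is proved only for the perturbed measure $G_*$.

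\end{document}
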